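\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{The Zone of a Circle in a Line Arrangement\\ Has Linear Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cells met by a circle in an arrangement of $n$ lines have $O(n)$ edges in total, removing the inverse Ackermann factor from the classical $O(n\alpha(n))$ bound.
The linear bound extends to all algebraic curves of bounded degree and to convex curves that satisfy a doubling condition.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A set of $n$ lines cuts the plane into open convex \emph{cells}.
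The \emph{zone} of a curve consists of the cells that the curve meets, and the \emph{complexity} of the zone is the sum of the numbers of edges of these cells.
The Zone Theorem~\cite{CGL85,EOS86}, one of the basic facts of Combinatorial Geometry, states that the zone of a line has complexity $O(n)$.

For the zone of a convex curve, Edelsbrunner, Guibas, Pach, Pollack, Seidel and Sharir~\cite{EGPPSS92} obtained the bound $O(n\alpha(n))$, where $\alpha(n)$ is the inverse Ackermann function (see also~\cite{BEPY91}).
Their proof turns the edges of the zone into a Davenport-Schinzel sequence of order $3$, and such sequences can have length $\Theta(n\alpha(n))$ by a theorem of Hart and Sharir~\cite{HS86}.
The bound is tight if pseudolines are allowed instead of lines.
Whether it is tight for lines is an old question, which to the best of our knowledge has remained open even for a circle.

\begin{problem}[see~\cite{Nivasch17}]\label{prob:circle}
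Does the zone of a circle in an arrangement of $n$ lines always have complexity $O(n)$?
\end{problem}

The closest earlier result is due to Nivasch~\cite{Nivasch17}, who showed that one of the Hart-Sharir sequences cannot appear in the zone of a circle.
This rules out the standard super-linear construction, but does not improve the upper bound.
We answer Problem~\ref{prob:circle} in the affirmative.

\begin{thm}\label{thm:circle}
The zone of a circle in an arrangement of $n$ lines has complexity $O(n)$.
\end{thm}

The same holds for every \emph{algebraic curve of degree at most $d$}, that is, for the zero set of any non-zero real bivariate polynomial of degree at most $d$.

\begin{thm}\label{thm:algebraic}
For every integer $d>0$ there is a constant $c_d$ such that the zone of an algebraic curve of degree at most $d$ in an arrangement of $n$ lines has complexity at most $c_dn$.
\end{thm}

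Both theorems are derived from a statement in which algebra plays no role.
Let $f:\R\to\R$ be a differentiable function whose derivative is strictly increasing, and set $\mu([p,q])=f'(q)-f'(p)$.
We call $f$ \emph{$K$-doubling} if $\mu(J)\le K\mu(J')$ whenever $J$ and $J'$ are adjacent intervals of the same length.
For example, $f(x)=x^2$ is $1$-doubling.

\begin{thm}\label{thm:doubling}
The zone of the graph of a $K$-doubling function in an arrangement of $n$ lines has complexity $O(K^4n)$.
\end{thm}

We do not settle the question for arbitrary convex curves, for which $O(n\alpha(n))$ remains the best bound we know.

\medskip
Our argument has some resemblance to the approach of Ackerman and Keszegh~\cite{AK25} to visibility graphs.
They record which points of a curve see each other in an ordered graph, use crossing lines of sight to exclude small ordered patterns, and count edges with the help of these patterns and of repeated halving of the order.
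In a zone, the chords that the lines cut from the curve are seen from points of the curve, and this gives an ordered graph that avoids the mirror image of their pattern $H_1$.
That alone cannot suffice, as $H_1$-free graphs may have $\Theta(n\alpha(n))$ edges by a result of Walczak presented in~\cite{AK25}.
Our proof halves according to distances, rather than according to the number of vertices.
Straightness of the lines forces the chords seen from one point to branch off a single path of the resulting tree, and we show that together with the forbidden pattern this leaves room for only linearly many edges.

\paragraph{Related work.}
Davenport-Schinzel sequences and their geometric uses are the subject of the book by Sharir and Agarwal~\cite{SA95}.
Wiernik and Sharir~\cite{WS88} constructed $n$ segments whose lower envelope has complexity $\Omega(n\alpha(n))$, so it matters that our segments end on the curve.
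In $\R^D$, Aronov, Pellegrini and Sharir~\cite{APS93} bounded the zone of a convex or bounded-degree algebraic surface by $O(n^{D-1}\log n)$, and Raz~\cite{Raz15} proved an $O(n^{D-1})$ bound for the part of the zone that lies outside a convex body.
Thus the difficulty in Problem~\ref{prob:circle} lies inside the circle.

Three ingredients below are borrowed.
Nivasch~\cite{Nivasch17} observed that if chords of a parabola form a concave chain and their lengths grow rapidly, then their left endpoints converge rapidly; Lemma~\ref{lem:metric} is a version of this observation.
Randomly shifted dyadic intervals (see, e.g.,~\cite{Arora98}) and the decomposition of a tree into long paths (see, e.g.,~\cite{BF04}) are standard algorithmic tools.
The main new step is the counting argument of Theorem~\ref{thm:ordered}.

\paragraph{Organization.}
Section~\ref{sec:tools} collects notation and known results.
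The bound for ordered graphs is proved in Section~\ref{sec:ordered}, and it is applied to zones in Section~\ref{sec:zones}.

\section{Terminology and tools}
\label{sec:tools}

For a set $\Gamma\subseteq\R^2$ and a finite set of lines $L$, let $z(\Gamma,L)$ be the number of pairs $(Z,\ell)$ such that $Z$ is a cell that meets $\Gamma$ and $\ell\in L$ contains an edge of $Z$.
Let $z(\Gamma,n)$ be the maximum of $z(\Gamma,L)$ over all sets of at most $n$ lines.
This quantity is monotone and subadditive in $\Gamma$, it is invariant under invertible affine maps, and it is at most $n$ when $\Gamma$ is a point.
Since cells are open, each counted pair survives a sufficiently small perturbation of $L$.
Hence we may always take $L$ to be in general position.

\begin{thm}[Zone Theorem~\cite{CGL85,EOS86}]\label{thm:zone}
If $\Gamma$ is a line, then $z(\Gamma,n)=O(n)$.
\end{thm}

\begin{lem}[\cite{Canham69}]\label{lem:canham}
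At most four lines of an arrangement contain an edge of each of two given distinct cells.
\end{lem}

An \emph{interval system} is a triple $(\I,X,E)$, where $\I$ is a finite set of intervals $\sigma=(a_\sigma,b_\sigma)$, $X$ is a finite set of real numbers, and $E\subseteq\I\times X$.
We write $\sigma\sim x$ for $(\sigma,x)\in E$.
We require that all the endpoints and the elements of $X$ are distinct, that $\sigma\sim x$ implies $a_\sigma<x<b_\sigma$, and that the following hold.
\begin{itemize}
\item[(P1)] If $\sigma\sim x$, $\tau\sim x$ and $a_\sigma<a_\tau$, then $b_\sigma<b_\tau$.
\item[(P2)] There are no pairs $\sigma\sim x$ and $\tau\sim x'$ such that $a_\sigma<a_\tau<x<x'<b_\sigma$.
\end{itemize}
Deleting pairs from $E$ preserves these properties.
One can view $E$ as an ordered graph in which $a_\sigma$ is joined to $x$ whenever $\sigma\sim x$.
By (P2), this graph has no vertices $v_1<\dots<v_5$ with edges $(v_1,v_3)$, $(v_1,v_5)$ and $(v_2,v_4)$.
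This is the mirror image of the pattern $H_1$ of~\cite{AK25}.
For $x\in X$ that lies in some interval of $\I$, we denote by $r(x)$ the largest left endpoint of an interval of $\I$ that contains $x$.

\medskip
The \emph{height} of a node in a rooted tree is the largest number of edges on a downward path that starts at it.
Let every internal node select one child of maximum height.
The selected edges partition the nodes into downward paths, called \emph{long paths}.
If $c$ is the top node of a long path $\Pi$, then $|\Pi|$, the number of nodes of $\Pi$, is the height of $c$ plus one.
So no downward path from $c$ has more than $|\Pi|$ nodes.

\medskip
Only the proof of Theorem~\ref{thm:algebraic} uses semialgebraic geometry.
Besides standard facts (see~\cite{BCR98}), it needs the following preparation theorem of van den Dries and Speissegger, which we state for the semialgebraic case.

\begin{thm}[\cite{DS02}]\label{thm:preparation}
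Let $F:\R^k\times\R\to\R$ be a semialgebraic function.
Then $\R^k\times\R$ is a finite union of semialgebraic sets, on each of which $x\ne\theta(t)$ and
\[
F(t,x)=A(t)\,|x-\theta(t)|^{\gamma}\,U(t,x),\qquad 1/2\le U(t,x)\le 2,
\]
for a rational number $\gamma$ and semialgebraic functions $A$, $\theta$ and $U$ that depend on the set.
\end{thm}

\section{A linear bound for interval systems}
\label{sec:ordered}

In this section we show that two metric conditions force an interval system to be sparse.

\begin{thm}\label{thm:ordered}
Let $(\I,X,E)$ be an interval system with $|\I|=n$ and $|X|=m$, and let $C\ge1$.
Suppose that:
\begin{itemize}
\item[\rm(P3)] if $\sigma\sim x$, then $x-a_\sigma\le b_\sigma-x$; and
\item[\rm(P4)] if $\sigma\sim x$, $\tau\sim x$ and $a_\sigma<a_\tau$, then $r(x)-a_\tau\le C(a_\tau-a_\sigma)$.
\end{itemize}
Then $|E|\le m+14(C+1)(n+m)$.
\end{thm}

The rest of the section is devoted to the proof.
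Let $S$ consist of $X$ and the left endpoints of the intervals, and set $N=|S|=n+m$.
After an increasing affine change of the coordinate we may assume that $S\subseteq[0,1]$.

\subsection{The tree}

Choose $u\in[0,1)$ uniformly at random.
An interval is \emph{dyadic} if it is obtained from $[-u,2-u)$ by repeated halving.
With probability one, no element of $S$ is an endpoint of a dyadic interval.

The non-empty sets $S\cap J$, where $J$ is dyadic, form a binary tree under inclusion.
Its leaves are the elements of $S$, so it has fewer than $N$ internal nodes and fewer than $2N$ nodes.
Every node is a set of consecutive elements of $S$.
For an internal node $y$, let $J_y$ be the smallest dyadic interval that contains $y$.
The children of $y$ are its intersections with the left and the right half of $J_y$, and we denote them by $y^-$ and $y^+$, respectively.

Suppose that $\tau\sim x$.
Among the intervals $\rho\sim x$ with $a_\rho>a_\tau$, the one with the smallest left endpoint is the \emph{successor} of $\tau$ at $x$.
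All but at most $m$ pairs of $E$ have a successor.
For such a pair we have $a_\tau<a_\rho\le r(x)<x$, and we let $y(\tau,x)$ be the lowest common ancestor of $a_\tau$ and $r(x)$.
Thus $a_\tau\in y(\tau,x)^-$ and $r(x)\in y(\tau,x)^+$.
The pair $(\tau,x)$ is \emph{good} if also $a_\rho\in y(\tau,x)^+$.

\begin{prop}\label{prop:good}
A pair that has a successor is good with probability at least $1/(2C+2)$.
\end{prop}

\begin{proof}
Let $\rho$ be the successor of $\tau$ at $x$ and set $\Delta=r(x)-a_\tau$.
By (P4) we have $\Delta\le(C+1)(a_\rho-a_\tau)$.
Let $\delta$ be the smallest power of two that is at least $\Delta$, so that $\delta\le1$ and $\delta<2\Delta$.
The endpoints of the dyadic intervals of length $\delta$ form a uniformly shifted progression with difference $\delta$.
Hence one of them lies in $(a_\tau,a_\rho)$ with probability $(a_\rho-a_\tau)/\delta\ge1/(2C+2)$.
In that case it is the only one in $(a_\tau,r(x))$, and therefore it is the midpoint of the smallest dyadic interval that contains $a_\tau$ and $r(x)$.
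So the pair is good.
\end{proof}

From now on we fix $u$ such that there are at least $(|E|-m)/(2C+2)$ good pairs.
It remains to show that there are at most $7N$ good pairs.
The next observation is immediate, since $a_\tau$ lies between $r(x)$ and the left endpoint of the successor of $\sigma$, possibly coinciding with the latter.

\begin{obs}\label{obs:spine}
If $(\sigma,x)$ and $(\tau,x)$ are good and $a_\sigma<a_\tau$, then $y(\tau,x)\subseteq y(\sigma,x)^+$.
In particular, good pairs with the same $x$ have distinct nodes.
\end{obs}

A good pair $(\tau,x)$ is \emph{near} if $x\in y(\tau,x)$, and \emph{far} otherwise.

\subsection{Counting the good pairs}

\begin{prop}\label{prop:near}
There are at most $2N$ near pairs.
\end{prop}

\begin{proof}
For every $x$, put aside the good pair $(\sigma,x)$ with the smallest $a_\sigma$.
At most $m$ pairs are put aside, so it is enough to show that the remaining near pairs have distinct nodes.

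Let $(\tau,x)$ be one of them, let $y=y(\tau,x)$, and let $(\sigma,x)$ be the pair that was put aside.
By Observation~\ref{obs:spine}, $a_\sigma$ lies to the left of $J_y$.
Since $x\in y$ and $x>r(x)$, the point $x$ lies in the right half of $J_y$.
Thus $x-a_\sigma\ge|J_y|/2$, and (P3) gives $b_\sigma\ge x+|J_y|/2$.
It follows that $b_\sigma$ is larger than every element of $y$.

Suppose that another remaining near pair $(\tau',x')$ has the node $y$.
Then $x'\ne x$, and by symmetry we may assume that $x<x'$.
As $a_{\tau'}\in y^-$ and $x,x'\in y^+$, we get $a_\sigma<a_{\tau'}<x<x'<b_\sigma$, contradicting (P2).
\end{proof}

A node may belong to many far pairs, so these require a different argument.

\begin{prop}\label{prop:far}
There are at most $5N$ far pairs.
\end{prop}

\begin{proof}
For every $x$ that occurs in a far pair, let $k(x)$ be the largest node that contains $r(x)$ but not $x$.
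All the elements of $k(x)$ are smaller than $x$, and the parent of $k(x)$ contains $x$.
If $(\tau,x)$ is far, then $y(\tau,x)\subseteq k(x)$.

List the far pairs of each interval $\tau$ by increasing $x$.
If $(\tau,x)$ is immediately followed by $(\tau,x')$, then we call $(\tau,x,x')$ a \emph{step}.
The number of far pairs is at most $n$ plus the number of steps, and a step is determined by either of its two pairs.

We claim that every step satisfies
\begin{equation}\label{eq:step}
k(x)\subseteq y(\tau,x')^-\subsetneq y(\tau,x')\subseteq k(x').
\end{equation}
Only the first inclusion needs a proof.
Let $\rho'$ be the successor of $\tau$ at $x'$.
If $a_{\rho'}<x$, then $a_\tau<a_{\rho'}<x<x'<b_\tau$, contradicting (P2).
Hence $a_{\rho'}>x$.
So $k(x)$ contains $a_\tau$ but not $a_{\rho'}$, while $y(\tau,x')$ contains both.
Therefore $k(x)$ is contained in the child of $y(\tau,x')$ that contains $a_\tau$, which proves~\eqref{eq:step}.

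Partition the tree into long paths.
We distinguish between two kinds of steps.

\paragraph{Steps that stay on a long path:}
Suppose that $k(x)$ and $k(x')$ lie on the same long path.
By~\eqref{eq:step}, the long path through $k(x')$ then passes through $y(\tau,x')$ and continues to its left child.
By Observation~\ref{obs:spine}, for a given $x'$ this is possible for at most one $\tau$.
Hence there are at most $m$ such steps.

\paragraph{Steps that leave a long path:}
Fix a long path $\Pi$ and consider the steps $(\tau,x,x')$ such that $k(x)\in\Pi$ and $k(x')\notin\Pi$.
If there are any, then the top node of $\Pi$ has a parent $w$.
Let $t$ be the largest element of $w$.
For each of these steps $w\subseteq k(x')$, and $w$ contains the parent of $k(x)$ and hence contains $x$.
Therefore
\begin{equation}\label{eq:time}
x\le t<x'<b_\tau .
\end{equation}

First, these steps have distinct nodes $y(\tau,x)$.
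Indeed, suppose that two of them begin with the pairs $(\tau_1,x_1)$ and $(\tau_2,x_2)$ and have the same node $y$.
Then $x_1\ne x_2$ by Observation~\ref{obs:spine}, say $x_1<x_2$.
Let $\rho_2$ be the successor of $\tau_2$ at $x_2$.
We have $a_{\tau_1}\in y^-$ and $a_{\rho_2}\in y^+$, and all the elements of $y$ are smaller than $x_1$.
Together with~\eqref{eq:time} this gives $a_{\tau_1}<a_{\rho_2}<x_1<x_2<b_{\tau_1}$, contradicting (P2).

Second, few nodes can occur in this way.
For a node $v$, let $r_t(v)$ be the largest left endpoint $a_\sigma\in v$ such that $b_\sigma>t$, if there is one.
Consider one of our steps, and let $y=y(\tau,x)$.
We claim that
\begin{equation}\label{eq:leaf}
r_t(k(x))\in y .
\end{equation}
The successor $\rho$ of $\tau$ at $x$ has $a_\rho\in y\subseteq k(x)$, and $b_\rho>b_\tau>t$ by (P1) and~\eqref{eq:time}.
So $r_t(k(x))$ exists and is at least $a_\rho$.
The interval that starts at $r_t(k(x))$ begins before $x$ and ends after $t\ge x$, and thus $r_t(k(x))\le r(x)$.
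Since both $a_\rho$ and $r(x)$ belong to $y$, we obtain~\eqref{eq:leaf}.

Say that a node $c\notin\Pi$ \emph{hangs} from $\Pi$ if its parent lies on $\Pi$.
Such a node is the top of a long path $\Pi_c$.
If $y\notin\Pi$, then $y\subseteq c\subseteq k(x)$ for some node $c$ that hangs from $\Pi$.
By~\eqref{eq:leaf} we then have $r_t(c)=r_t(k(x))$, so $y$ lies on the path from $c$ down to the leaf $r_t(c)$.
This path depends only on $\Pi$ and $c$, and it has at most $|\Pi_c|$ nodes.
Consequently, the number of steps that leave $\Pi$ is at most
\[
|\Pi|+\sum_{c\text{ hangs from }\Pi}|\Pi_c| .
\]
When we sum over all $\Pi$, every long path is counted at most twice.
The tree has fewer than $2N$ nodes, so at most $4N$ steps leave their long path.

\medskip
Altogether there are at most $n+m+4N=5N$ far pairs.
\end{proof}

Propositions~\ref{prop:near} and~\ref{prop:far} give $(|E|-m)/(2C+2)\le7N$, and Theorem~\ref{thm:ordered} follows.

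\section{Bounds for zones}
\label{sec:zones}

In this section we prove Theorem~\ref{thm:doubling} and deduce Theorems~\ref{thm:circle} and~\ref{thm:algebraic} from it.

\subsection{A linear bound for graphs of doubling functions}

Let $\Gamma$ be the graph of a $K$-doubling function $f$.
We identify each point of $\Gamma$ with its $x$-coordinate.
Since $\mu([R,2R])\ge\mu([0,R])/K$ for all $R>0$, we have $f'(x)\to\infty$ as $x\to\infty$, and similarly $f'(x)\to-\infty$ as $x\to-\infty$.
Let $L$ be a set of $n$ lines such that none is vertical or tangent to $\Gamma$, and no two are parallel or meet on $\Gamma$.
Every line of $L$ either misses $\Gamma$ or is cut by $\Gamma$ into a \emph{chord} above $\Gamma$ and two rays below it.
We refer to the chords, the rays and the lines that miss $\Gamma$ as \emph{pieces}.
The \emph{endpoints} of a piece are its ends on $\Gamma$; there are at most two.

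A \emph{face} is a connected component of the complement of $\Gamma\cup\bigcup L$ that has an arc of $\Gamma$ on its boundary.
The lines cut $\Gamma$ into at most $2n+1$ open arcs, so there are at most $2n+1$ faces on each side of $\Gamma$.
For every face we choose a point in one of these arcs on its boundary, and call it the \emph{base} of the face.
Distinct faces on the same side of $\Gamma$ have distinct bases.
A piece is \emph{incident} to a face if it contains a segment of the boundary of that face.

If a cell $Z$ meets $\Gamma$, then every component of $Z\setminus\Gamma$ is a face, and every edge of $Z$ contains a segment of the boundary of one of these faces.
Therefore $z(\Gamma,L)$ is at most the number of incidences between pieces and faces.

We say that a piece $\sigma$ \emph{touches} a point $x\in\Gamma$ if $x$ is an endpoint of $\sigma$ or the base of a face incident to $\sigma$.
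The next lemma is the source of the forbidden pattern.

\begin{lem}\label{lem:separation}
Let $\sigma$ and $\tau$ be distinct pieces on the same side of $\Gamma$, and let $x_1<x_2<x_3$.
If $\sigma$ touches $x_1$ and $x_3$, and $\tau$ touches $x_2$, then $\tau$ has an endpoint in $(x_1,x_3)$.
\end{lem}

\begin{proof}
We may assume that $x_2$ is the base of a face $F$ incident to $\tau$, since otherwise it is the required endpoint.
Draw a simple path $\pi$ that goes from $x_1$ to $\sigma$ inside the face whose base is $x_1$, continues along $\sigma$, and reaches $x_3$ inside the face whose base is $x_3$.
If $x_1$ or $x_3$ is an endpoint of $\sigma$, then the corresponding part is omitted.
The path $\pi$ and the arc of $\Gamma$ from $x_1$ to $x_3$ enclose a bounded region $D$, which lies on the same side of $\Gamma$ as $\sigma$.

The face $F$ is connected, avoids $\pi$, and has $x_2$ on its boundary, so $F\subseteq D$.
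The piece $\tau$ meets $\pi$ in at most one point, because it meets no face and meets $\sigma$ at most once.
Hence $\tau$ has a point inside $D$, and in at least one of the two directions from this point it does not meet $\pi$.
As $D$ is bounded, in that direction $\tau$ must end on the arc $(x_1,x_3)$.
\end{proof}

An incidence between a piece $\sigma$ and a face with base $x$ is a \emph{roof incidence} if $\sigma$ is a chord whose endpoints satisfy $a_\sigma<x<b_\sigma$.
The other incidences are handled by a standard planarity argument, which we include for completeness.

\begin{lem}\label{lem:nonroof}
There are $O(n)$ incidences that are not roof incidences.
\end{lem}

\begin{proof}
By symmetry, it is enough to fix a side of $\Gamma$ and to count the incidences on that side in which every endpoint of the piece is smaller than the base of the face.
For each piece, list the bases of its incidences of this kind in increasing order, and join every two consecutive ones.
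There are $O(n)$ pieces, so it remains to count the joins.

Suppose that $\sigma$ joins $x_1$ to $x_3$ and $\tau$ joins $x_2$ to $x_4$, where $x_1<x_2<x_3<x_4$.
Then $\sigma\ne\tau$, and by Lemma~\ref{lem:separation} the piece $\sigma$ has an endpoint in $(x_2,x_4)$.
This is impossible, as its endpoints are smaller than $x_1$.
So the joined pairs form an outerplanar graph on at most $2n+1$ vertices, and there are $O(n)$ distinct such pairs.

A piece meets the boundary of a cell in a connected set, and hence it is incident to at most one face within that cell.
Thus two joined faces lie in distinct cells, and by Lemma~\ref{lem:canham} they are joined by $O(1)$ pieces.
\end{proof}

Let $\I$ be the set of chords, regarded as intervals $(a_\sigma,b_\sigma)$, and let $X$ be the set of bases of the faces above $\Gamma$.
We write $\sigma\sim x$ if $\sigma$ and the face with base $x$ form a roof incidence.

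\begin{lem}\label{lem:system}
The roof incidences form an interval system.
\end{lem}

\begin{proof}
Suppose that $\sigma\sim x$ and $a_\sigma<a_\tau<x<b_\tau$.
The chord $\tau$ touches $a_\tau$ and $b_\tau$, and $\sigma$ touches $x$.
By Lemma~\ref{lem:separation}, $\sigma$ has an endpoint in $(a_\tau,b_\tau)$, and so $b_\sigma<b_\tau$.
This proves (P1).

If in addition $\tau\sim x'$ with $x<x'<b_\sigma$, then we apply the lemma to the points $x<x'<b_\sigma$ and find an endpoint of $\tau$ in $(x,b_\sigma)$.
However, $a_\tau<x$ and $b_\tau>b_\sigma$.
This proves (P2).
\end{proof}

The following lemma is where we use the doubling condition.

\begin{lem}\label{lem:metric}
Suppose that $\sigma\sim x$, $\tau\sim x$, $a_\sigma<a_\tau$ and $b_\tau-b_\sigma\ge(b_\sigma-a_\sigma)/2$.
Then
\[
r(x)-a_\tau\le24K^4(a_\tau-a_\sigma).
\]
\end{lem}

\begin{proof}
Let $s(p,q)$ be the slope of the line through the points $p<q$ of $\Gamma$.
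It is increasing in both arguments.
Set $s_\sigma=s(a_\sigma,b_\sigma)$ and $s_\tau=s(a_\tau,b_\tau)$.

The face $F$ with base $x$ lies between $\Gamma$ and each chord $\rho$ with $a_\rho<x<b_\rho$.
Take a point of $\tau$ on the boundary of $F$, and let $\xi$ be its $x$-coordinate.
Then $\xi\ge r(x)$, and this point lies on or below $\sigma$, that is,
\[
f(a_\tau)+s_\tau(\xi-a_\tau)\le f(a_\sigma)+s_\sigma(\xi-a_\sigma).
\]
By convexity, $f(a_\tau)\ge f(a_\sigma)+f'(a_\sigma)(a_\tau-a_\sigma)$.
Combining the two inequalities yields
\begin{equation}\label{eq:slopes}
(s_\tau-s_\sigma)(\xi-a_\tau)\le\bigl(s_\sigma-f'(a_\sigma)\bigr)(a_\tau-a_\sigma).
\end{equation}

Set $h=b_\sigma-a_\sigma$, $c=b_\sigma+h/2$ and $J=[b_\sigma,b_\sigma+h/4]$.
Applying the doubling condition to the four quarters of $[a_\sigma,b_\sigma]$, we get
\[
s_\sigma-f'(a_\sigma)\le\mu([a_\sigma,b_\sigma])\le4K^4\mu(J).
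\]
On the other hand, $c\le b_\tau$, and so
$s_\tau\ge s(a_\sigma,c)=\frac23s_\sigma+\frac13s(b_\sigma,c)$.
The slope $s(b_\sigma,c)$ is the average of $f'$ over $[b_\sigma,c]$, which is at least $f'(b_\sigma)+\mu(J)/2\ge s_\sigma+\mu(J)/2$.
Therefore $s_\tau-s_\sigma\ge\mu(J)/6$, and the lemma follows from~\eqref{eq:slopes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
By Lemma~\ref{lem:nonroof} it is enough to count the roof incidences.
Call $\sigma\sim x$ a \emph{left} incidence if $x-a_\sigma\le b_\sigma-x$.
The function $x\mapsto f(-x)$ is also $K$-doubling, so by reflection it is enough to count the left incidences.

For every chord that has left incidences, discard the one with the largest base, and let $E$ be the set of the remaining left incidences.
At most $n$ incidences were discarded.
By Lemma~\ref{lem:system}, $(\I,X,E)$ is an interval system, and it clearly satisfies (P3).

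Let $(\sigma,x),(\tau,x)\in E$ with $a_\sigma<a_\tau$.
The discarded left incidence of $\tau$ has a base $x'>x$.
Property (P2) holds for all the roof incidences, so $x'>b_\sigma$.
Since $(\tau,x')$ and $(\sigma,x)$ are left incidences and $a_\tau<x$, we obtain
\[
b_\tau-b_\sigma>b_\tau-x'\ge x'-a_\tau>b_\sigma-x\ge(b_\sigma-a_\sigma)/2 .
\]
Lemma~\ref{lem:metric} now gives (P4) with $C=24K^4$.
As $|\I|\le n$ and $|X|\le2n+1$, Theorem~\ref{thm:ordered} implies that $|E|=O(K^4n)$.
\end{proof}

\subsection{A linear bound for circles}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
A circle is the union of four arcs, each similar to the graph of $f(x)=-\sqrt{1-x^2}$ over $|x|\le1/\sqrt2$.
On this interval $1\le f''\le3$.
Extend $f$ to a continuously differentiable function on $\R$ by setting $f''=1$ outside the interval.
The extension is $3$-doubling and its graph contains the arc.
So the zone of each of the four arcs has complexity $O(n)$ by Theorem~\ref{thm:doubling}.
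\end{proof}

\subsection{A linear bound for algebraic curves}

We first treat arcs whose second derivative is comparable to a power of $x$.
In the next proof, $\asymp$ denotes equality up to a factor that is bounded from above and below in terms of $\gamma$ and $B$.

\begin{lem}\label{lem:power}
Let $\gamma\in\R\setminus\{-1,-2\}$ and $B\ge1$.
Let $\Gamma$ be the graph of a $C^2$ function $f$ over an open interval $I\subseteq(0,\infty)$, such that $x^\gamma/B\le f''(x)\le Bx^\gamma$ for all $x\in I$.
Then $z(\Gamma,n)=O_{\gamma,B}(n)$.
\end{lem}

\begin{proof}
Suppose first that $\gamma>-1$.
Since $|x|^\gamma$ is locally integrable, we can extend $f$ to a continuously differentiable function on $\R$ by setting $f''(x)=|x|^\gamma$ outside $I$.
For every bounded interval $J$ we then have $\mu(J)\asymp|J|\,(|J|+\operatorname{dist}(0,J))^\gamma$.
Hence the extension is $K$-doubling for some $K=K(\gamma,B)$, and Theorem~\ref{thm:doubling} applies.

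Next, suppose that $\gamma<-2$.
The map $(x,y)\mapsto(1/x,y/x)$ is a homeomorphism of the half-plane $x>0$ that takes lines to lines.
It takes $\Gamma$ to the graph $\Gamma'$ of $g(v)=vf(1/v)$, and
\[
g''(v)=v^{-3}f''(1/v)\asymp v^{-3-\gamma},\qquad -3-\gamma>-1 .
\]
We may assume that the $y$-axis is not one of the given lines.
The cells that meet the $y$-axis have $O(n)$ edges in total by Theorem~\ref{thm:zone}.
Every other cell that meets $\Gamma$ lies in the half-plane $x>0$, and it is mapped, along with its edges, to a cell of the arrangement formed by the images of the lines and the $y$-axis.
Thus $z(\Gamma,n)\le z(\Gamma',n+1)+O(n)$, and we are done by the first case.

Finally, suppose that $-2<\gamma<-1$.
Extend $f$ to $(0,\infty)$ by setting $f''(x)=x^\gamma$ outside $I$.
Subtracting a linear function from $f$ is an affine change of coordinates, so we may assume that $f'(x)\to0$ as $x\to\infty$ and $f(x)\to0$ as $x\to0$.
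Then $-f'(x)\asymp x^{\gamma+1}$ and $-f(x)\asymp x^{\gamma+2}$.
In the coordinates $(v,x)$, where $v=-y$, the arc $\Gamma$ is the graph of a function $x=g(v)$ with
\[
g''(v)=\frac{f''(x)}{(-f'(x))^3}\asymp x^{-2\gamma-3}\asymp v^{(-2\gamma-3)/(\gamma+2)} .
\]
The last exponent is greater than $-1$, so the first case applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Let $t$ denote the vector of coefficients of the polynomial that defines the curve.
In this proof `bounded' means bounded in terms of $d$.
By cylindrical algebraic decomposition, the curve is the union of a bounded number of points, vertical lines, and graphs of $C^2$ functions $x\mapsto f(t,x)$ over open intervals.
Here $f$ ranges over a finite set of semialgebraic functions, which depends only on $d$, and the intervals depend semialgebraically on $t$.

Apply Theorem~\ref{thm:preparation} to each $\partial^2f/\partial x^2$, taken to be zero where it is undefined.
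This splits each graph into a bounded number of points and open arcs, such that along each arc $x-\theta(t)$ has a constant sign and
\[
\partial^2f/\partial x^2=A(t)\,|x-\theta(t)|^\gamma\,U(t,x).
\]
The exponent $\gamma$ belongs to a finite set that depends only on $d$.
Points, vertical lines, and arcs with $A(t)=0$ (which are straight) contribute $O(n)$ each, using Theorem~\ref{thm:zone}.
For every other arc we pass to the affine coordinates $(v,\,y/A(t))$, where $v=|x-\theta(t)|$.
The arc becomes the graph of a function $g$ over an interval $(p,q)\subseteq(0,\infty)$, with $v^\gamma/2\le g''(v)\le2v^\gamma$.
If $\gamma\notin\{-1,-2\}$, then Lemma~\ref{lem:power} applies.

Suppose that $\gamma\in\{-1,-2\}$.
We claim that $p>0$ and that $q/p$ is bounded.
Set $\varphi(v)=g'(v)$ if $\gamma=-1$, and $\varphi(v)=vg'(v)-g(v)$ if $\gamma=-2$.
In both cases $1/(2v)\le\varphi'(v)\le2/v$.
For $R>1$, let $\Phi(R)$ be the supremum of $\varphi(Rv)-\varphi(v)$, taken over all $t$, all the arcs with exponent $-1$ or $-2$, and all $v$ such that $p<v<Rv<q$.
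This is a semialgebraic function of $R$, and wherever it is defined
\[
\tfrac12\ln R\le\Phi(R)\le2\ln R .
\]
A positive semialgebraic function that is defined for all large $R$ is asymptotic to a constant times a power of $R$, which is incompatible with these inequalities.
So the domain of $\Phi$ is bounded, proving the claim.
It follows that $g''$ varies by a bounded factor on $(p,q)$.
After rescaling the second coordinate, Lemma~\ref{lem:power} applies with $\gamma=0$.

Summing over the boundedly many parts of the curve completes the proof.
\end{proof}

\paragraph{Remarks.}
Lemma~\ref{lem:power} with $\gamma=0$ also gives a linear bound for every closed $C^2$ curve of positive curvature, with a constant that depends on the curve.
Applied to the parabola, the proof of Theorem~\ref{thm:doubling} shows that the lower envelope of $n$ of its chords has $O(n)$ edges, in contrast to the lower envelope of arbitrary segments~\cite{WS88}.
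In the Klein model, Theorem~\ref{thm:circle} says that the unbounded cells formed by $n$ lines in general position in the hyperbolic plane have $O(n)$ edges in total.

For an arbitrary convex curve the step that fails is Lemma~\ref{lem:metric}.
Such a curve may turn much more under a chord than it does just beyond the chord.
Then chords of very different lengths can be nearly parallel, and their left endpoints need not satisfy (P4).
We leave open whether this can produce a zone of super-linear complexity.

\footnotesize
\begin{thebibliography}{99}

\bibitem{AK25}
E.~Ackerman and B.~Keszegh.
The Zarankiewicz problem for polygon visibility graphs.
arXiv:2503.09115, 2025.

\bibitem{APS93}
B.~Aronov, M.~Pellegrini, and M.~Sharir.
On the zone of a surface in a hyperplane arrangement.
\emph{Discrete Comput. Geom.}, 9:177--186, 1993.

\bibitem{Arora98}
S.~Arora.
Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems.
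\emph{J. ACM}, 45:753--782, 1998.

\bibitem{BF04}
M.~A. Bender and M.~Farach-Colton.
The level ancestor problem simplified.
\emph{Theoret. Comput. Sci.}, 321:5--12, 2004.

\bibitem{BEPY91}
M.~Bern, D.~Eppstein, P.~Plassmann, and F.~Yao.
Horizon theorems for lines and polygons.
In \emph{Discrete and Computational Geometry: Papers from the DIMACS Special Year}, pages 45--66. AMS, 1991.

\bibitem{BCR98}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem{Canham69}
R.~J. Canham.
A theorem on arrangements of lines in the plane.
\emph{Israel J. Math.}, 7:393--397, 1969.

\bibitem{CGL85}
B.~Chazelle, L.~J. Guibas, and D.~T. Lee.
The power of geometric duality.
\emph{BIT}, 25:76--90, 1985.

\bibitem{DS02}
L.~van den Dries and P.~Speissegger.
O-minimal preparation theorems.
In \emph{Model Theory and Applications}, Quaderni di Matematica 11, pages 87--116. Aracne, 2002.

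\bibitem{EGPPSS92}
H.~Edelsbrunner, L.~Guibas, J.~Pach, R.~Pollack, R.~Seidel, and M.~Sharir.
Arrangements of curves in the plane: topology, combinatorics, and algorithms.
\emph{Theoret. Comput. Sci.}, 92:319--336, 1992.

\bibitem{EOS86}
H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel.
Constructing arrangements of lines and hyperplanes with applications.
\emph{SIAM J. Comput.}, 15:341--363, 1986.

\bibitem{HS86}
S.~Hart and M.~Sharir.
Nonlinearity of Davenport-Schinzel sequences and of generalized path compression schemes.
\emph{Combinatorica}, 6:151--177, 1986.

\bibitem{Nivasch17}
G.~Nivasch.
On the zone of a circle in an arrangement of lines.
\emph{Discrete Math.}, 340:1535--1552, 2017.

\bibitem{Raz15}
O.~E. Raz.
On the zone of the boundary of a convex body.
\emph{Comput. Geom.}, 48:333--341, 2015.

\bibitem{SA95}
M.~Sharir and P.~K. Agarwal.
\emph{Davenport-Schinzel Sequences and Their Geometric Applications}.
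Cambridge University Press, 1995.

\bibitem{WS88}
A.~Wiernik and M.~Sharir.
Planar realizations of nonlinear Davenport-Schinzel sequences by segments.
\emph{Discrete Comput. Geom.}, 3:15--47, 1988.

\end{thebibliography}

\end{document}
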